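\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Partitions of a fixed genus, one letter at a time]
{Counting partitions of a fixed genus,\\ one letter at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Cori and Hetyei that the
generating function of the set partitions of a fixed genus, counted by
size and number of blocks, is a rational expression in its two variables
and one square root. The proof uses no reduction to primitive partitions.
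Writing a partition as a word and appending one letter at a time leads to
a closed formula for all genera, from which each genus is obtained by
differentiating a Catalan series. As an application, we show that the
generating function has the form conjectured by Coquereaux and Zuber.
\end{abstract}

\maketitle

\section*{Introduction}

A set partition becomes a permutation once each of its blocks is read as
an increasing cycle, and it thereby inherits a genus from the theory of
hypermaps. Genus $0$ gives the noncrossing partitions of
Kreweras~\cite{Kreweras}, which are counted by the Narayana numbers. For
genus $1$, a formula was conjectured by Yip~\cite{Yip} and established by
Cori and Hetyei~\cite{CH1}. The same authors then proved~\cite{CH2} that
for every $g$ the generating function $P_g(x,y)$ of the partitions of genus
$g$, where $x$ marks the elements and $y$ the blocks, is a rational
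function of $x$, $y$ and
$$
\Delta=\sqrt{(x+xy-1)^2-4x^2y}.
$$
They reduce each partition, in several stages, to one of finitely many
primitive partitions. They show that the outcome of each stage is unique,
and then count the ways of undoing the stages while keeping track of the
point labeled $1$. Zuber~\cite{Zuber} used the same reductions to include
the block sizes for $g\leq 2$, and Hock~\cite{Hock} recast Zuber's
formulas. Already for $g=2$ the primitive partitions number in the
thousands and were found by computer.

This paper gives a new proof of the theorem of Cori and Hetyei, stated
below as Theorem~\ref{thm:main}. We treat all genera at once, and so no
reduction is needed. A partition is written as a word, and to the word we
attach a permutation of its letters. Appending a letter multiplies this
permutation by a transposition. The resulting recurrence is solved by a
product of hyperbolic sines, and summing these products gives a closed
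formula, Theorem~\ref{thm:all}. That formula exhibits $P_g$ as an explicit
differential operator applied to a Catalan series. Since differentiation
creates no new square roots, the theorem follows.

The product of hyperbolic sines is due to Goulden and Jackson~\cite{GJ},
who found it while counting transitive factorizations into star
transpositions; see also F\'eray~\cite{Feray}. The idea of checking it
against a join-cut recurrence is theirs as well. We carry out the check in
full, as it takes only a few lines. What is new here, as far as we know, is
that the same recurrence governs set partitions with their genus, together
with the formulas that follow from this. Two other works are related. The
genus of a partition occurs in \'Sniady's study~\cite{Sniady} of
Jucys--Murphy elements, which are sums of star transpositions. For
permutations of a fixed genus, Hock~\cite{Hock} has formulas involving
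differential operators and the Laplace transform, in the spirit of our
Section~\ref{sec:fixed}.

After fixing the notation in Section~\ref{sec:prelim}, we describe the
effect of appending a letter in Section~\ref{sec:words}, solve the
recurrence in Section~\ref{sec:all}, and complete the proof of the main
theorem in Section~\ref{sec:fixed}. The last two sections are applications
and play no part in that proof. In Section~\ref{sec:shape} we establish the
form of $P_g$ conjectured by Coquereaux and Zuber~\cite{CZ}, and in
Section~\ref{sec:small} we extract coefficients and compare them with the
known results in genus $1$ and $2$.

Two questions remain. Theorem~\ref{thm:all} resembles the formula of Harer
and Zagier~\cite{HZ} for matchings; does it have a bijective proof? And can
our recurrence, which forgets the sizes of the blocks, be refined so as to
extend Zuber's results to every genus?

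\section{Preliminaries}
\label{sec:prelim}

Permutations are multiplied from right to left, $z(\alpha)$ is the number
of cycles of $\alpha$, and $\zeta_n=(1,2,\ldots,n)$. A partition of
$\{1,\ldots,n\}$ is identified with the permutation whose cycles are its
blocks, each listed in increasing order.

\begin{definition}
The {\em genus} of a partition $\alpha$ of $\{1,\ldots,n\}$ is the number
$g$ given by
\begin{equation}
\label{eq:genus}
n+1-2g=z(\alpha)+z(\alpha^{-1}\zeta_n).
\end{equation}
We write $p_g(n,k)$ for the number of partitions of $\{1,\ldots,n\}$ with
genus $g$ and $k$ blocks, and we set
$P_g(x,y)=\sum_{n,k\geq 1}p_g(n,k)x^ny^k$.
\end{definition}

The genus is a nonnegative integer~\cite{Jacques}. We leave out the empty
partition, which would only add $1$ to $P_0$.

All series are formal, and $[u^k]$ extracts the coefficient of $u^k$. We
use two textbook facts~\cite{Stanley}. The first is the exponential formula
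\begin{equation}
\label{eq:exp}
\frac{1}{k!}\sum_{\sigma}\prod_{C}a_{|C|}
=[u^k]\exp\Big(\sum_{c\geq 1}a_c\frac{u^c}{c}\Big),
\end{equation}
where $\sigma$ runs over the permutations of a $k$-element set and $C$ over
the cycles of $\sigma$. The second is the Catalan series
\begin{equation}
\label{eq:catalan}
\sum_{m\geq 1}\frac{(2m-2)!}{(m-1)!\,m!}\,v^m=\frac{1-\sqrt{1-4v}}{2}.
\end{equation}

\section{Partitions as words}
\label{sec:words}

A word $w$ of length $n\geq 1$ determines a partition $\alpha_w$ of
$\{1,\ldots,n\}$, in which two positions share a block when they carry the
same letter. Put $\beta_w=\alpha_w^{-1}\zeta_n$. A position is {\em final}
if its letter does not occur later in $w$.

\begin{definition}
In the cycle decomposition of $\beta_w$, erase the positions that are not
final and replace each final position by its letter. The result is a
permutation $\sigma_w$ of the letters of $w$. We denote by $\nu(w)$ the
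number of cycles that are erased completely.
\end{definition}

By this definition,
\begin{equation}
\label{eq:split}
z(\beta_w)=z(\sigma_w)+\nu(w).
\end{equation}

\begin{example}
For $w=\mathtt{abcbbac}$ we have $\alpha_w=(1,6)(2,4,5)(3,7)$ and
$\beta_w=(1,5)(2,7,6,3)(4)$. The final positions $5,6,7$ carry the letters
$\mathtt{b},\mathtt{a},\mathtt{c}$. Hence
$\sigma_w=(\mathtt{b})(\mathtt{c},\mathtt{a})$ and $\nu(w)=1$.
\end{example}

\begin{lemma}
\label{lem:append}
Let $w$ be a word ending in the letter $s$, and let $r$ be a letter.
\begin{enumerate}
\item If $r=s$, then $\sigma_{wr}=\sigma_w$ and $\nu(wr)=\nu(w)+1$.
\item If $r\neq s$, then $\sigma_{wr}=\sigma_w\cdot(r,s)$ and
$\nu(wr)=\nu(w)$. Here $\sigma_w$ is understood to fix $r$ if $r$ does not
occur in $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w$ have length $n$, and regard the permutations of $\{1,\ldots,n\}$ as
fixing $n+1$. Let $j$ be the last position of $r$ in $w$, or $j=n+1$ if
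there is none. Put $\tau=(j,n+1)$, which is the identity in the latter
case. Since $\alpha_{wr}=\alpha_w\tau$ and
$\zeta_{n+1}=\zeta_n\cdot(n,n+1)$, we have
$$
\gamma:=\tau\beta_{wr}\tau=\beta_w\cdot(n,n+1)\cdot\tau.
$$
Conjugation by $\tau$ merely exchanges the labels $j$ and $n+1$. So
$\sigma_{wr}$ and $\nu(wr)$ can be read from $\gamma$ by keeping the final
positions of $w$ together with $j$, which stands for $r$, and erasing all
other points.

If $j=n$, then $\gamma$ is $\beta_w$ with the extra cycle $(n+1)$, which is
erased. This proves (1).

If $j=n+1$, then $\gamma=\beta_w\cdot(j,n)$. If $j<n$, then
$\gamma=\beta_w\cdot(j,n)(n,n+1)$, which is $\beta_w\cdot(j,n)$ with the
point $n+1$ inserted after $n$, and this point is erased again. In both
cases we may therefore work with $\beta_w\cdot(j,n)$. The factor $(j,n)$
exchanges the successors of the two kept points $j$ and $n$. Hence it
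exchanges the first kept points that follow them, and it does not affect
the cycles containing no kept point. This proves (2).
\end{proof}

\section{Counting partitions of all genera}
\label{sec:all}

Let $N$ be an indeterminate. Consider a set $K$ of $k\geq 1$ letters, a
permutation $\sigma$ of $K$ and a letter $r\in K$. We define
$$
A_{\sigma,r}(t)=\sum_w N^{\nu(w)}\frac{t^{|w|-1}}{(|w|-1)!},
$$
where $|w|$ is the length of $w$. The sum runs over the words whose set of
letters is exactly $K$, which end in $r$, and which satisfy
$\sigma_w=\sigma$. We abbreviate
$$
h_c=2\sinh\frac{ct}{2}\qquad\mbox{and}\qquad
\kappa_c=\frac12\coth\frac{ct}{2}.
$$
Then $h_c'/h_c=c\kappa_c$, and for $a,c\geq 1$ we have
\begin{equation}
\label{eq:trig}
\frac{h_{a+c}}{h_ah_c}=\kappa_a+\kappa_c,\qquad
\frac{h_{a-1}}{h_ah_1}=\kappa_1-\kappa_a,\qquad
\sum_{i=1}^{a-1}\frac{h_ih_{a-i}}{h_a}=2a\kappa_a-2\kappa_1.
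\end{equation}
The first two identities are the addition formulas for $\sinh$. For the
third, expand into exponentials and sum a geometric progression to get
$\sum_{i=1}^{a-1}h_ih_{a-i}=2(a-1)\cosh(at/2)-2h_{a-1}/h_1$, then apply the
second.

At $N=0$, the product in the next statement is the one found by Goulden and
Jackson~\cite{GJ}.

\begin{proposition}
\label{prop:product}
For every $r\in K$, the series $A_{\sigma,r}$ equals
$$
F_\sigma=\frac{e^{Nt}}{k!}\,h_1^{k-2}\prod_{C}h_{|C|},
$$
where $C$ runs over the cycles of $\sigma$.
\end{proposition}

\begin{proof}
Differentiating $A_{\sigma,r}$ amounts to deleting the last letter $r$ from
each word of length at least $2$. Let $s$ be the last letter of the word
that remains. Lemma~\ref{lem:append} gives
\begin{equation}
\label{eq:rec}
A_{\sigma,r}'=N A_{\sigma,r}+\sum_{s\in K\setminus\{r\}}A_{\sigma\cdot(r,s),\,s}
+A_{\sigma\setminus r,\,\sigma^{-1}(r)}.
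\end{equation}
The first term covers $s=r$. The sum covers the case where $s\neq r$ and
$r$ still occurs. If $r$ no longer occurs, then $\sigma\cdot(r,s)$ must fix
$r$, so $s=\sigma^{-1}(r)$. The remaining word then has the permutation
$\sigma\setminus r$ of $K\setminus\{r\}$, obtained by deleting $r$ from its
cycle. This gives the last term, which is absent if $\sigma(r)=r$.

By induction on the power of $t$, the equations \eqref{eq:rec} determine
all the series from their constant terms. Both $A_{\sigma,r}$ and
$F_\sigma$ have constant term $1$ if $k=1$, and $0$ otherwise. So it is
enough to check that the series $F_\sigma$ satisfy \eqref{eq:rec}.

Let $a$ be the length of the cycle containing $r$. Substitute the $F$'s
into the right hand side of \eqref{eq:rec}, divide by $F_\sigma$, and use
\eqref{eq:trig}.
\begin{itemize}
\item A letter $s$ in another cycle $C$ joins the two cycles, and
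contributes $h_{a+|C|}/(h_ah_{|C|})=\kappa_a+\kappa_{|C|}$.
\item The $a-1$ other letters in the cycle of $r$ cut it into cycles of
lengths $i$ and $a-i$, for $i=1,\ldots,a-1$. Together they contribute
$2a\kappa_a-2\kappa_1$.
\item The last term contributes
$k\,h_{a-1}/(h_ah_1)=k(\kappa_1-\kappa_a)$. This is zero when $a=1$, as it
should be.
\end{itemize}
The total is
\begin{multline*}
N+\sum_{C\not\ni r}|C|(\kappa_a+\kappa_{|C|})+2a\kappa_a-2\kappa_1
+k(\kappa_1-\kappa_a)\\
=N+(k-2)\kappa_1+\sum_{C}|C|\kappa_{|C|},
\end{multline*}
which is $F_\sigma'/F_\sigma$.
\end{proof}

We now sum over $\sigma$. Define the polynomials $b_m(N)$ by
$$
\left(\frac{1+v/2}{1-v/2}\right)^N=\sum_{m\geq 0}b_m(N)\,v^m.
$$

\begin{theorem}
\label{thm:all}
Summing over all $n\geq 1$ and all partitions $\alpha$ of
$\{1,\ldots,n\}$, we have
$$
\sum_{n,\alpha}y^{z(\alpha)}N^{z(\alpha^{-1}\zeta_n)}\frac{t^{n-1}}{(n-1)!}
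=e^{Nt+y\sinh t}\sum_{m\geq 1}b_m(N)\,
\frac{y^m\,(2\sinh (t/2))^{2m-2}}{(m-1)!}.
$$
\end{theorem}

\begin{proof}
A partition with $k$ blocks comes from $k!$ words with a given set of $k$
letters. By \eqref{eq:split}, Proposition~\ref{prop:product} and
\eqref{eq:exp}, the coefficient of $y^k$ on the left is
\begin{equation}
\label{eq:fixedk}
\frac{1}{k!}\sum_{\sigma,r}N^{z(\sigma)}A_{\sigma,r}
=\frac{e^{Nt}h_1^{k-2}}{(k-1)!}\,
[u^k]\exp\Big(N\sum_{c\geq 1}h_c\frac{u^c}{c}\Big).
\end{equation}
The last exponential equals
$$
\left(\frac{1-ue^{-t/2}}{1-ue^{t/2}}\right)^N
=\left(\frac{1+v/2}{1-v/2}\right)^N,
\qquad\mbox{where}\quad v=\frac{uh_1}{1-u\cosh(t/2)}.
$$
We have $[u^k]v^m=\binom{k-1}{m-1}h_1^m\cosh^{k-m}(t/2)$ for
$1\leq m\leq k$, and $h_1\cosh(t/2)=\sinh t$. Thus \eqref{eq:fixedk} equals
$$
e^{Nt}\sum_{m=1}^k b_m(N)\,\frac{h_1^{2m-2}}{(m-1)!}\cdot
\frac{(\sinh t)^{k-m}}{(k-m)!},
$$
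which is the coefficient of $y^k$ on the right.
\end{proof}

\section{Fixing the genus}
\label{sec:fixed}

Let $S(t)=(2/t)\sinh(t/2)$, a power series in $t^2$ with constant term $1$.

\begin{lemma}
\label{lem:phi}
For each $g\geq 0$ there is a polynomial $\phi_g(m,t,y)$ with rational
coefficients such that
\begin{equation}
\label{eq:egf}
\sum_{n,k\geq 1}p_g(n,k)\,y^k\frac{t^{n-1}}{(n-1)!}
=e^{(1+y)t}\sum_{m\geq 1}\phi_g(m,t,y)\,\frac{y^mt^{2m-2}}{(m-1)!\,m!}.
\end{equation}
\end{lemma}

\begin{proof}
In Theorem~\ref{thm:all}, replace $N$, $y$, $t$ by $1/\eps$, $y/\eps$,
$\eps t$ and multiply by $\eps^2$. This is allowed because the coefficient
of each power of $t$ is a polynomial in $N$ and $y$. By \eqref{eq:genus},
each partition of genus $g$ acquires the factor $\eps^{2g}$. The right hand
side becomes that of \eqref{eq:egf}, with $\phi_g$ replaced by
\begin{equation}
\label{eq:Phi}
\exp\Big(y\,\frac{\sinh\eps t-\eps t}{\eps}\Big)\cdot
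\exp\big((2m-2)\log S(\eps t)\big)\cdot m!\,\eps^mb_m(1/\eps).
\end{equation}
Each of these three factors is a power series in $\eps^2$ whose
coefficients are polynomials in $m$, $t$ and $y$. This is clear for the
first two. The third equals
\begin{equation}
\label{eq:third}
m!\,[v^m]\left(\frac{1+\eps v/2}{1-\eps v/2}\right)^{1/\eps}
=m!\,[v^m]\;e^v\exp\Big(\sum_{i\geq 1}
\frac{\eps^{2i}v^{2i+1}}{4^i(2i+1)}\Big),
\end{equation}
and $m!\,[v^m]\,v^de^v=m(m-1)\cdots(m-d+1)$. We take $\phi_g$ to be the
coefficient of $\eps^{2g}$ in \eqref{eq:Phi}.
\end{proof}

To state the main theorem we need one more indeterminate $q$. Put
$$
R=\sqrt{(1-x-xy)^2-4x^2q}\qquad\mbox{and}\qquad
G=\frac{1-x-xy-R}{2x}.
$$
Setting $q=y$ turns $R$ into $\Delta$.

\begin{theorem}
\label{thm:main}
For every $g\geq 0$, the series $P_g(x,y)$ is a rational function of $x$,
$y$ and $\Delta=\sqrt{(x+xy-1)^2-4x^2y}$, and in particular it is
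algebraic. Explicitly,
\begin{equation}
\label{eq:main}
P_g(x,y)=\phi_g\Big(q\frac{\partial}{\partial q},\;
x^2\frac{\partial}{\partial x},\;y\Big)\,G\;\Big|_{q=y}.
\end{equation}
\end{theorem}

\begin{proof}
Let $L$ be the map that replaces each $t^{n-1}/(n-1)!$ by $x^n$ in a power
series in $t$. It sends the left hand side of \eqref{eq:egf} to $P_g$. It
also sends $e^{(1+y)t}t^j$ to $j!\,X^{j+1}$, where $X=x/(1-x-xy)$. Hence,
by \eqref{eq:catalan},
$$
L\Big(e^{(1+y)t}\sum_{m\geq 1}\frac{q^mt^{2m-2}}{(m-1)!\,m!}\Big)
=\frac{1-\sqrt{1-4qX^2}}{2X}=G.
$$
Multiplying the $m$th term by $m$ amounts to applying
$q\,\partial/\partial q$, and $L$ turns multiplication by $t$ into
$x^2\,\partial/\partial x$. So applying $L$ to \eqref{eq:egf} gives
\eqref{eq:main}.

Finally, $G$ lies in the ring $\Q[x^{\pm1},y,q,R^{\pm1}]$. This ring is
closed under partial differentiation, because $R^2$ is a polynomial.
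Setting $q=y$ shows that $P_g\in\Q[x^{\pm1},y,\Delta^{\pm1}]$.
\end{proof}

\section{The shape of the generating function}
\label{sec:shape}

Formula \eqref{eq:main} also controls the numerator and the denominator of
$P_g$. It is convenient to set
$$
\xi=1/x,\qquad \eta=\xi-1-y,\qquad \delta=R/x.
$$
Then $\delta^2=\eta^2-4q$, $G=(\eta-\delta)/2$ and
$x^2\,\partial/\partial x=-\partial/\partial\eta$. The following statement
was conjectured by Coquereaux and Zuber~\cite[Section~4.1]{CZ}.

\begin{corollary}
\label{cor:CZ}
For each $g\geq 1$ there are constants $\chi_{i,j}$ such that
$$
P_g(x,y)=\frac{x^{2g+2}y^2}{\Delta^{6g-1}}
\sum_{0\leq j\leq i\leq 4g-4}\chi_{i,j}\,x^iy^j.
$$
\end{corollary}

\begin{proof}
In the exponents in \eqref{eq:Phi} and \eqref{eq:third}, the coefficient of
$\eps^{2i}$ has total degree $2i+1\leq 3i$ in $m$, $t$ and $v$. So $\phi_g$
has total degree at most $3g$ in $m$ and $t$. Moreover $\phi_g(0,t,y)$ is
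divisible by $t^2$, so the operator in \eqref{eq:main} annihilates $\eta$.
Each differentiation lowers the exponent of $\delta$ by at most $2$.
Therefore, with $q=y$ from now on,
$$
P_g=f(\xi,y)\,\delta^{1-6g}\qquad\mbox{for some polynomial $f$.}
$$

We claim that $f(0,y)=0$. Since $\delta^2=(\xi-1)^2-2y(\xi+1)+y^2$, each
coefficient $[y^k]P_g$ is a Laurent polynomial in $\xi-1$. It vanishes at
$x=0$, so it has the form $\sum_{j\geq 1}c_j(\xi-1)^{-j}$ with
$c_j\in\Q$. This gives
$$
p_g(n,k)=\sum_{j\geq 1}c_j\binom{n-1}{j-1}\qquad\mbox{for all $n\geq 1$.}
$$
Let $n>k$ be a prime. Conjugation by $\zeta_n$ permutes the partitions
counted by $p_g(n,k)$. It fixes none of them, since a permutation commuting
with $\zeta_n$ has $1$ or $n$ cycles, and a single block has genus $0$.
Thus $n$ divides $p_g(n,k)$. For all large primes $n$ we have
$\binom{n-1}{j-1}\equiv(-1)^{j-1}\pmod n$, and it follows that
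$\sum_j(-1)^jc_j=0$. This sum is the value of $[y^k]P_g$ at $\xi=0$. As $k$
was arbitrary, and $\delta^{1-6g}$ is a nonzero series in $y$ at $\xi=0$,
the claim follows.

Hence $P_g\Delta^{6g-1}=x^{6g-1}f(1/x,y)$ involves only monomials $x^ny^k$
with $n\leq 6g-2$. The monomials of $P_g$ satisfy $k\geq 2$ and, by
\eqref{eq:genus}, $n-k\geq 2g$. These two inequalities survive
multiplication by $\Delta^{6g-1}$, which is a power series in $x$ and $xy$.
Dividing by $x^{2g+2}y^2$ gives the stated range of exponents.
\end{proof}

\section{Partitions of genus one and two}
\label{sec:small}

For genus $1$, the expansion of \eqref{eq:Phi} gives
$$
\phi_1=\frac{yt^3}{6}+\frac{(m-1)t^2}{12}+\frac{m(m-1)(m-2)}{12}.
$$
In \eqref{eq:main} these three terms contribute $y^2\eta/\delta^5$,
$y^2/\delta^5$ and $y^3/\delta^5$. Their sum is
$$
P_1(x,y)=\frac{y^2\xi}{\delta^5}=\frac{x^4y^2}{\Delta^5},
$$
the formula of~\cite{CH1}.

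Individual coefficients can be read from \eqref{eq:fixedk} in any genus.
Write $h_c=ct\,S(ct)$, absorb $e^{Nt}$ into the exponential as the term
$c=0$, and take the coefficient of $N^{\ell}t^{n-1}/(n-1)!$.

\begin{corollary}
If $\ell=n+1-2g-k\geq 1$, then
$$
p_g(n,k)=\frac{(n-1)!}{(k-1)!\,\ell!}
\sum_{\substack{c_1+\cdots+c_\ell=k\\ c_1,\ldots,c_\ell\geq 0}}
[t^{2g}]\;S(t)^{k-2}S(c_1t)\cdots S(c_\ell t).
$$
\end{corollary}

Since $\log S(t)=t^2/24-t^4/2880+\cdots$, the summand for $g=2$ is
$$
\frac{5\big(k-2+\sum_i c_i^2\big)^2-2\big(k-2+\sum_i c_i^4\big)}{5760}.
$$
For $n=11$, the numerators add up to $17160$ when $k=4$ and to $27720$ when
$k=5$. The factor in front of the sum is $25200$ in both cases, so
$$
p_2(11,4)=75075\qquad\mbox{and}\qquad p_2(11,5)=121275.
$$
These are the two entries at which the table in~\cite{CH2} differs from the
one in~\cite{Yip}, and the calculation confirms the values of Cori and
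Hetyei.

\begin{thebibliography}{99}

\bibitem{CZ}
R.\ Coquereaux and J.-B.\ Zuber,
Counting partitions by genus: a compendium of results,
{\it J.\ Integer Seq.} {\bf 27} (2024), Article 24.2.6; arXiv:2305.01100.

\bibitem{CH1}
R.\ Cori and G.\ Hetyei,
Counting genus one partitions and permutations,
{\it S\'em.\ Lothar.\ Combin.} {\bf 70} (2013), Art.\ B70e.

\bibitem{CH2}
R.\ Cori and G.\ Hetyei,
Counting partitions of a fixed genus,
{\it Electron.\ J.\ Combin.} {\bf 25}(4) (2018), \#P4.26; arXiv:1710.09992.

\bibitem{Feray}
V.\ F\'eray,
Partial Jucys--Murphy elements and star factorizations,
{\it European J.\ Combin.} {\bf 33} (2012), 189--198.

\bibitem{GJ}
I.\ P.\ Goulden and D.\ M.\ Jackson,
Transitive powers of Young--Jucys--Murphy elements are central,
{\it J.\ Algebra} {\bf 321} (2009), 1826--1835; arXiv:0704.1100.

\bibitem{HZ}
J.\ Harer and D.\ Zagier,
The Euler characteristic of the moduli space of curves,
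{\it Invent.\ Math.} {\bf 85} (1986), 457--485.

\bibitem{Hock}
A.\ Hock,
Genus permutations and genus partitions,
{\it Enumer.\ Comb.\ Appl.} {\bf 5}:1 (2025), \#S2R5.

\bibitem{Jacques}
A.\ Jacques,
Sur le genre d'une paire de substitutions,
{\it C.\ R.\ Acad.\ Sci.\ Paris} {\bf 267} (1968), 625--627.

\bibitem{Kreweras}
G.\ Kreweras,
Sur les partitions non crois\'ees d'un cycle,
{\it Discrete Math.} {\bf 1} (1972), 333--350.

\bibitem{Sniady}
P.\ \'Sniady,
Asymptotics of characters of symmetric groups, genus expansion and free
probability,
{\it Discrete Math.} {\bf 306} (2006), 624--665.

\bibitem{Stanley}
R.\ P.\ Stanley,
{\it Enumerative Combinatorics}, Vol.\ 2,
Cambridge University Press, Cambridge, 1999.

\bibitem{Yip}
M.\ Yip,
Genus one partitions,
master's thesis, University of Waterloo, 2006.

\bibitem{Zuber}
J.-B.\ Zuber,
Counting partitions by genus. I. Genus 0 to 2,
{\it Enumer.\ Comb.\ Appl.} {\bf 4}:2 (2024), \#S2R13.

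\end{thebibliography}

\end{document}
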